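\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{co}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\Wcap}{C_{\frac23(d-\al),\frac32}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\mean}{mean}

\title[CZ capacities not comparable to Wolff capacities]{Calder\'on--Zygmund capacities of non-integer homogeneity which are not comparable to Wolff capacities}
\author{Claude}
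\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma_\al^n$ be the capacity of the kernel $(x_i^{2n-1}/|x|^{2n-1+\al})_{i=1}^d$ in $\R^d$. Chousionis and Prat proved that it is comparable to the Riesz capacity $\Wcap$ when $d=2$ and $0<\al<1$, and asked whether $\gamma_\al^n\lesssim\Wcap$ for all $n$ and all non-integer $\al\in(0,d)$. We answer this question in the negative. For every $\al>2$ and every large $n$, all spaces of large enough dimension contain a compact set which is null for $\Wcap$ and carries a positive measure with bounded potential. The example is built from a self-similar reflectionless measure.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

This paper concerns a question of Chousionis and Prat \cite{CP} about the kernels
$$K_{\al,n}(x)=\Big(\frac{x_i^{2n-1}}{|x|^{2n-1+\al}}\Big)_{i=1}^d,\qquad n\in\mathbb N,\quad 0<\al<d.$$
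The capacity of a compact set $E\subset\R^d$ with respect to $K_{\al,n}$ is
$$\gamma_\al^n(E)=\sup|\langle T,1\rangle|,$$
where $T$ ranges over the real distributions supported on $E$ for which every component of $K_{\al,n}*T$ is a function bounded by $1$. If only positive measures are allowed, one gets the smaller capacity $\gamma^n_{\al,+}$.

These capacities are to be compared with the Riesz capacity $\Wcap$ of non-linear potential theory. The Wolff potential and the Wolff energy of a positive measure $\sigma$ are
$$W^\sigma(x)=\int_0^\infty\Big(\frac{\sigma(B(x,r))}{r^\al}\Big)^2\frac{dr}r,\qquad \cE(\sigma)=\int W^\sigma\,d\sigma .$$
By Wolff's theorem \cite[Theorem 4.5.4]{AH},
\begin{equation}\label{wolff}
\Wcap(E)\approx\sup\{\cE(\sigma)^{-1/2}:\ \sigma\text{ a probability measure on }E\}.
\end{equation}

For the Riesz kernel, that is for $n=1$, Mateu, Prat and Verdera \cite{MPV} proved that $\gamma_\al^1\approx\Wcap$ when $0<\al<1$. Eiderman, Nazarov and Volberg \cite{ENV} obtained the bound $\gamma_\al^1\gtrsim\Wcap$ for all $0<\al<d$. The converse bound for $d-1<\al<d$ follows from the work of Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} together with that of Prat \cite{P}. For general $n$, the main theorem of \cite{CP} gives the comparability when $d=2$ and $0<\al<1$. Immediately after that theorem it is asked whether
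\begin{equation}\label{question}
\gamma_\al^n(E)\lesssim\Wcap(E)
\end{equation}
holds for all non-integer $\al\in(0,d)$ and all $n$. Integer values are excluded because of $\al$-dimensional discs. A theorem of Jaye and Nazarov \cite{JN3} points towards a positive answer: for $\al\notin\Z$, the $L^2$ boundedness of \emph{all} odd $\al$-dimensional Calder\'on--Zygmund operators is equivalent to a Wolff energy condition.

We prove that \eqref{question} is false, and that the two capacities need not even have the same null sets.

\begin{teo}\label{main}
Let $\al>2$. There is $n_0(\al)$ such that for every $n\ge n_0(\al)$ and every $d\ge d_0(\al,n)$ some compact set $E\subset\R^d$ satisfies
$$\Wcap(E)=0\qquad\text{and}\qquad\gamma_\al^n(E)\ge\gamma^n_{\al,+}(E)>0.$$
\end{teo}

The proof also gives a measure $\nu$ with $\nu(B(x,r))\le2r^\al$ such that the operator with kernel $K_{\al,n}$ is bounded on $L^2(\nu)$, although $W^\nu=\infty$ on a set of positive $\nu$-measure.

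Jaye and Nazarov \cite{JN2} related Wolff potential estimates to the non-existence of reflectionless measures, that is, measures whose potential is constant on their support. For the kernels $K_{\al,n}$ with $0<\al<1$, a non-existence theorem was proved by Prat and Tolsa \cite{PT}. Theorem \ref{main} rests on the following existence theorem.

\begin{teo}\label{refl}
Let $\al>2$, $n\ge n_0(\al)$ and $d\ge d_0(\al,n)$. There are $\lambda>1$ and a non-zero Radon measure $\mu$ on $\R^d$ such that $\mu(\lambda F)=\lambda^{2\al/3}\mu(F)$ for all Borel sets $F$, and
$$\int K_{\al,n}(x-y)\,d\mu(y)=0\qquad\text{for every }x\in\supp\mu\setminus\{0\},$$
with an absolutely convergent integral.
\end{teo}

We do not estimate $n_0$ and $d_0$. The method needs $n$ to be large, so it says nothing about the Riesz kernel. It also leaves \eqref{question} undecided for $1<\al<2$, in particular in the plane.

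The paper is organized as follows. Section \ref{sketch} describes the strategy. Section \ref{equil} states two propositions on measures in equilibrium in a linear field. The first is technical and is proved in the Appendix; the second is deduced from it in Section \ref{finite}. Theorem \ref{refl} is proved in Section \ref{cone} and Theorem \ref{main} in Section \ref{cap}.

\section{Sketch of the proof of Theorem \ref{main}}\label{sketch}

From now on $\al>2$, $m=2n-1>\al+3$ and $K=K_{\al,n}$, in any dimension. Powers of vectors are taken coordinatewise, and $(u\otimes v)x=\langle v,x\rangle u$. Thus
\begin{equation}\label{DK}
K(x)=\frac{x^m}{|x|^{m+\al}},\qquad DK(x)=\frac1{|x|^{m+\al}}\Big(m\diag(x^{m-1})-(m+\al)\frac{x^m\otimes x}{|x|^2}\Big).
\end{equation}
Vectors carry the Euclidean norm, and matrices and derivatives the operator norm. We shall often use that the derivatives of $K$ on the unit sphere are bounded independently of the dimension. The proof has three steps.

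\smallskip
{\bf First step.} We solve the equation $K*\nu(x)=x$ on $\supp\nu$, and all small perturbations of it, with a measure $\nu$ on a Cantor set of dimension at least $\al+1$. A small piece of a measure feels the rest through an almost linear field. If this field is very weak on a subspace $V$ and strong on a complement, the piece stays near $V$ and obeys the kernel $\pi K|_V$, where $\pi$ is an oblique projection onto $V$. When $m$ and the dimension are large, these compressed kernels approximate every odd kernel of degree $-\al$. So it is enough to construct the Cantor set for one kernel of our own design, and to create the required linear field by finitely many point masses.

\smallskip
{\bf Second step.} We place masses $\lambda^{2\al j/3}$ at the points $\pm\lambda^je_i$, $j\in\Z$. In high dimension a suitable $\lambda$ makes the total force on each mass vanish. This is where $\al>2$ is essential. Near each mass the field of the others points inwards, so the first step lets us replace the masses by Cantor measures. This gives Theorem \ref{refl}.

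\smallskip
{\bf Third step.} The exponent $2\al/3$ makes all scales contribute equally to the Wolff energy. Truncations $\sigma$ of $\mu$ therefore satisfy $\int|K*\sigma|^2d\sigma\ll\cE(\sigma)$. We then repeatedly replace a measure by many small copies of such truncations. The idea of iterating a reflectionless measure at well separated scales is that of Jaye and Nazarov \cite{JN1}. We combine it with a stopping time and with the duality argument of Davie and \O ksendal \cite{DO}.

\section{Measures in equilibrium in a linear field}\label{equil}

A \emph{kernel} on a Euclidean space $V$ is a smooth odd map $H:V\setminus\{0\}\to V$ which is homogeneous of degree $-\al$. A kernel $\tilde H$ on $V\times V'$ is \emph{$\ep$-close} to $H$ if the derivatives of order at most $2$ of $\tilde H(y',y'')-(H(y'),0)$ are bounded by $\ep$ for $|y'|=1$, $|y''|\le1$.

A compactly supported positive measure $\nu$ is \emph{tame} if $\nu(B(x,r))\le Cr^{\al+1}$ for some $C$ and all $x,r$. In this case $H*\nu$ converges absolutely everywhere and is bounded and uniformly continuous. Moreover $W^\nu$ is bounded and $\int H*\nu\,d\nu=0$.

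Let $P$ be a finite set and let $B_L$ be the closed ball of radius $L$ about the origin. An \emph{$\ep$-coupling on $B_L$} assigns to each family $\nu=(\nu_p)_{p\in P}$ of probability measures on $B_L$ smooth vector fields $R_p[\nu]$ on $B_L$ such that
$$\|R_p[\nu]\|_{C^2}\le\ep,\qquad\|R_p[\nu]-R_p[\tilde\nu]\|_{C^1}\le\ep t .$$
The second bound is required whenever each $\nu_q$ can be transported to $\tilde\nu_q$ with no mass moving further than $t$.

\begin{prop}\label{model}
There are $k\in\mathbb N$, a kernel $H$ on $\R^k$ and $\ep_0>0$, all depending only on $\al$, with the following property. Let $V'$ be a Euclidean space and $P$ a finite set. Let $H_p$, $p\in P$, be kernels on $\R^k\times V'$ which are $\ep_0$-close to $H$, and let $R$ be an $\ep_0$-coupling on $B_k$. Then there are tame probability measures $\nu_p$ on $B_k$ such that
\begin{equation}\label{system}
-y+H_p*\nu_p(y)+R_p[\nu](y)=0\qquad\text{for }y\in\supp\nu_p,\ p\in P.
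\end{equation}
\end{prop}

\begin{prop}\label{flex}
For every odd $m\ge m_0(\al)$ there are $d_1\in\mathbb N$ and $L_1,\ep_1>0$ with the following property. Let $\tilde K$ be a kernel on $\R^{d_1}\times\R$ which is $\ep_1$-close to the kernel $K$ of $\R^{d_1}$, and let $\tilde R$ be an $\ep_1$-coupling on $B_{L_1}$ with one index. Then there is a tame probability measure $\nu$ on $B_{L_1}$ such that
\begin{equation}\label{flexeq}
-x+\tilde K*\nu(x)+\tilde R[\nu](x)=0\qquad\text{for }x\in\supp\nu .
\end{equation}
\end{prop}

\section{Finite configurations and their matrices}\label{finite}

\subsection{Regular configurations}

Let $X$ be a square matrix. A \emph{configuration in the field $X$} is a set of distinct points $x_1,\dots,x_N$ such that
$$Xx_p+\frac1N\sum_{q\ne p}K(x_p-x_q)=0,\qquad1\le p\le N.$$
Its \emph{matrices} $A_p$ and its Jacobian $\cJ$ are
$$A_p=X+\frac1N\sum_{q\ne p}DK(x_p-x_q),\qquad(\cJ\xi)_p=A_p\xi_p-\frac1N\sum_{q\ne p}DK(x_p-x_q)\xi_q .$$
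We use the norm $\|\xi\|=\max_p|\xi_p|$. The configuration is \emph{regular} if $\cJ$ and all the $A_p$ are invertible. By \eqref{DK}, $DK(x,0)=DK(x)\oplus0$. Hence, if $Y$ is invertible, the points $(x_p,0)$ then form a regular configuration in the field $X\oplus Y$, with matrices $A_p\oplus Y$.

For $v\ne0$ put
$$\Delta_b=\Delta_b(v)=m\diag(v^{m-1})-b(m+\al)\frac{v^m\otimes v}{|v|^2}.$$
The pair $(X,v)$ is \emph{admissible} if $Xv=-v^m$ and the four matrices $X$, $X+\Delta_0$, $X+\Delta_{1/2}$, $X+\Delta_1$ are invertible. We write $v^{(i)}$ for the vector with $M$ blocks whose $i$th block is $v$ and whose other blocks vanish.

\begin{lemma}\label{cross}
Let $(X,v)$ be admissible, and put
$$c_M=\frac{2M}{2M-2+2^{(m-\al)/2}},\qquad\varrho^{\al+1}=c_M^{-1}(\sqrt2\,|v|)^{-m-\al}.$$
For $M\ge M_0$ the points $\pm\varrho v^{(i)}$, $1\le i\le M$, form a regular configuration in the field $X^{\oplus M}$. Each of its matrices is block diagonal. One block is $X+\Delta_{1/2}+O(1/M)$ and the others equal $X+\frac{c_M}M\Delta_{1/2}$. The number $M_0$ and the norms of $A_p^{\pm1}$ and $\cJ^{-1}$ are bounded in terms of $m$, $\al$ and the norms of the four matrices above and of their inverses.
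\end{lemma}

\begin{proof}
Write the points as $y_p=\epsilon_p\varrho v^{(i_p)}$ with $\epsilon_p=\pm1$. For $i_q\ne i_p$,
$$K(y_p-y_q)=c_M\varrho\,(\epsilon_pv^{(i_p)}-\epsilon_qv^{(i_q)})^m,\qquad K(2y_p)=2^{(m-\al)/2}c_M\varrho\,(\epsilon_pv^{(i_p)})^m .$$
By the choice of $c_M$, $\frac1{2M}\sum_{q\ne p}K(y_p-y_q)=\varrho(\epsilon_pv^{(i_p)})^m=-X^{\oplus M}y_p$.

For $i_q\ne i_p$ the matrix $DK(y_p-y_q)$ involves only the blocks $i_p$ and $i_q$, where it equals
$$c_M\begin{pmatrix}\Delta_{1/2}&\epsilon_p\epsilon_q(\Delta_{1/2}-\Delta_1)\\ \epsilon_p\epsilon_q(\Delta_{1/2}-\Delta_1)&\Delta_{1/2}\end{pmatrix}.$$
The matrix $DK(2y_p)$ is a bounded multiple of $\Delta_1$ on the block $i_p$. The off-diagonal blocks cancel when we sum over $\epsilon_q$, and this gives the form of $A_p$.

Write $\xi_p=\epsilon_pu_p^{(i_p)}+w_p$, where the block $i_p$ of $w_p$ vanishes, and let $\bar u$ be the mean of the $u_p$. Only two indices $q$ contribute to a block $i\ne i_p$ of $(\cJ\xi)_p$. So these blocks together equal $X^{\oplus M}w_p+O(M^{-1/2}\|\xi\|)$. The block $i_p$, multiplied by $\epsilon_p$, is
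$$(X+\Delta_{1/2})u_p+(\Delta_1-\Delta_{1/2})\bar u+O\big(\|w\|+M^{-1}\|\xi\|\big).$$
The mean over $p$ of the main terms is $(X+\Delta_1)\bar u$. Estimating in turn $w$, $\bar u$ and $u_p$, we get $\|\xi\|\le C\|\cJ\xi\|+CM^{-1/2}\|\xi\|$.
\end{proof}

The next lemma splits each point into many light ones, which can then be refined almost independently. In potentials of atomic measures, the action of an atom on itself is omitted.

\begin{lemma}\label{dilute}
Suppose given a regular configuration in the field $-I$ and numbers $\ep,L>0$. Then in some higher dimension there is a regular configuration $x_1,\dots,x_N$ in the field $-I$ with the following properties.
\begin{enumerate}
\item[(a)] Each of its matrices $A_p$ is within $\ep$ of some $A\oplus Y$, where $A$ is a matrix of the given configuration and $|Y^{\pm1}|\le C(m,\al)$.
\item[(b)] Let $\nu_p$ be probability measures on $B_L$ with barycentres $\bar y_p$. Put
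$$r=N^{-1/(\al+1)},\qquad z=\cJ^{-1}(A_p\bar y_p)_p,\qquad\phi_p(y)=x_p+r(y-\bar y_p+z_p),$$
and $\sigma=\frac1N\sum_p(\phi_p)_\#\nu_p$. Then $|\phi_p-x_p|\le\ep\min_{q\ne q'}|x_q-x_{q'}|$ on $B_L$, and
\begin{equation}\label{decouple}
-\phi_p(y)+K*\sigma(\phi_p(y))=r\big(A_py+K*\nu_p(y)+R_p[\nu](y)\big),
\end{equation}
where $R$ is an $\ep$-coupling on $B_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the given configuration have $N^\circ$ points $x_p^\circ$, matrices $A_p^\circ$ and Jacobian $\cJ^\circ$. Let $\one=(1,\dots,1)\in\R^J$. The symmetric matrix $-I+\Delta_b(\one)$ has eigenvalues $m-1$ and $m-1-b(m+\al)$. So $(-I,\one)$ is admissible, with bounds independent of $J$. Let $y_1,\dots,y_{2M}$ be the corresponding points from Lemma \ref{cross}. Their common length is comparable to $J^{-(m-1)/(2\al+2)}$. Below, $o(1)$ refers to $J\to\infty$ and is uniform in $M\ge M_0$.

We look for the new points in the form $(x_p',\,t_p(N^\circ)^{-1/(\al+1)}y_i)$. By symmetry, the second component of the force at such a point is parallel to $y_i$. After normalizing this component, and up to errors which are $o(1)$ in $C^1$, the equations are the old equations for $(x'_p)$ together with $t_p^{-\al}-t_p=0$. The inverse function theorem gives a solution with $x_p'=x_p^\circ+o(1)$ and $t_p=1+o(1)$.

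Between points with different $p$ and $q$, $DK$ equals $DK(x^\circ_p-x^\circ_q)\oplus0+o(1)$. Between points with the same $p$ it involves only the new coordinates. This proves (a). It also shows that, up to $o(1)$, the new Jacobian is a direct sum. In the new coordinates it consists of the Jacobians from Lemma \ref{cross}. In the old ones it is
$$\xi_{p,i}\mapsto A^\circ_p(\xi_{p,i}-\bar\xi_p)+(\cJ^\circ\bar\xi)_p,\qquad\bar\xi_p=\mean_i\xi_{p,i}.$$
Fix a large $J$ and relabel the new points as $x_1,\dots,x_N$. Then $|A_p^{\pm1}|$, $\|\cJ^{-1}\|$ and $|x_p-x_q|^{-1}$ are bounded independently of $M$, while $r\to0$ as $M\to\infty$.

For (b), note that $\frac1N(\phi_p)_\#\nu_p$ contributes exactly $rK*\nu_p(y)$. Expand the other terms to first order in $r$. The constant term vanishes and the linear one is $rA_p(y-\bar y_p)+r(\cJ z)_p=rA_py$. Thus $R_p[\nu](y)$ is an average, over $q\ne p$ and $d\nu_q(y^*)$, of
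$$r^{-1}\big(K(x_p-x_q+ru)-K(x_p-x_q)-rDK(x_p-x_q)u\big),$$
where $u=(y-\bar y_p+z_p)-(y^*-\bar y_q+z_q)$. For bounded $u$ this function is $O(r)$ in $C^2$, and $u$ is a uniformly bounded linear function of $y$, $y^*$ and the barycentres. So (b) holds for large $M$.
\end{proof}

\subsection{Attainable matrices}

An invertible matrix $X$ is \emph{attainable} if there is $C$ with the following property. For every $\ep>0$ there is a regular configuration in the field $-I$, each of whose matrices is, after a permutation of the coordinates, within $\ep$ of some $X\oplus Y$ with $|Y^{\pm1}|\le C$. The configuration $\{0\}$ shows that $-I$ is attainable in every dimension.

\begin{lemma}\label{step}
Let $X$ be attainable. Suppose that there is a regular configuration in the field $X$, each of whose matrices has the form $X'\oplus Y'$ after a permutation of the coordinates, always with the same $X'$. Then $X'$ is attainable.
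\end{lemma}

\begin{proof}
Let $y_1,\dots,y_l$ be this configuration and let $L=1+\max|y_i|$. Lemma \ref{dilute} gives a configuration for which \eqref{decouple} holds and $|A_p-X\oplus Y_p|\le\ep$, with $|Y_p^{\pm1}|$ bounded independently of $\ep$. Let $\nu_p$ be uniformly distributed on unknown points $y_{p,i}$ near $(y_i,0)$. Up to errors which are $O(\ep)$ in $C^1$, the vanishing of \eqref{decouple} at these points says that each $(y_{p,i})_i$ is a configuration in the field $X\oplus Y_p$. For small $\ep$ the inverse function theorem gives a solution $y_{p,i}=(y_i,0)+O(\ep)$ with invertible Jacobian. The constants do not depend on $N$ or on the dimension.

The map $(y_{p,i})\mapsto(\phi_p(y_{p,i}))$ is an affine bijection. So the points $\phi_p(y_{p,i})$ form a configuration in the field $-I$ with invertible Jacobian. Differentiating \eqref{decouple} in $y$ shows that its matrices are $X'\oplus Y'\oplus Y_p+O(\ep)$.
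\end{proof}

Fix $D$. Let $\cA_0$ be the set of $D\times D$ matrices $X$ such that $X^{\oplus j}$ is attainable for every $j$, and let $\cA$ be its closure.

\begin{lemma}\label{flow}
Let $(X(t),v(t))$, $0\le t\le t_1$, be a continuous path of admissible pairs with $\dot X=\Delta_{1/2}(v)$. If $X(0)\in\cA$, then $X(t_1)\in\cA$.
\end{lemma}

\begin{proof}
It suffices to argue near one point of the path. The derivative of $v\mapsto Xv+v^m$ is $X+\Delta_0$, so there $v$ is a smooth function of $X$. Let $X\in\cA_0$ be nearby and let $M\ge M_0$. Start from $X^{\oplus jM}$ and apply Lemmas \ref{cross} and \ref{step} successively to $j$ disjoint groups of $M$ blocks. As $j$ is arbitrary,
$$X+\frac{c_M}M\Delta_{1/2}(v(X))\in\cA_0 .$$
By continuity this map also sends nearby points of $\cA$ into $\cA$. It is a step of Euler's method for our differential equation, and $c_M/M\to0$.
\end{proof}

\begin{lemma}\label{soft}
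Let $\pi$ be a projection of $\R^D$, not necessarily orthogonal, with $\pi\one=\pi^T\one=0$. For all small $\tau>0$ there is $X_\tau\in\cA$ which equals $-\tau I$ on the range of $\pi$ and maps $\ker\pi$ onto itself, with inverse on $\ker\pi$ bounded independently of $\tau$.
\end{lemma}

\begin{proof}
We first show that $\cA$ contains a neighbourhood of $-cI$ for some $c\in(0,1)$. For a non-zero $s\in\{0,\pm1\}^D$ the eigenvalues of $-I+\Delta_b(s)$ are among $-1$, $m-1$ and $m-1-b(m+\al)$. So $(-I,s)$ is admissible and extends to admissible pairs $(X,v_s(X))$ for $X$ near $-I$. Call the forward flow of $\dot X=\Delta_{1/2}(v_s(X))$ the $s$-flow. It preserves $\cA$ by Lemma \ref{flow}.

Put $a_i=-X_{ii}$. To first order in the off-diagonal entries of $X$,
$$v_{e_i}(X)=a_i^{1/(m-1)}\Big(e_i+\sum_{j\ne i}\frac{X_{ji}}{a_j}e_j\Big).$$
To the same order, the $e_i$-flow changes only the $i$th row, by
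$$\dot a_i=-\frac{m-\al}2a_i,\qquad\dot X_{ij}=-\frac{m+\al}2\,\frac{a_i}{a_j}X_{ji}.$$
Let $\Psi$ be the result of running the flows of $e_1,\dots,e_D$, in this order, each for a small time $t_0$. Then $\Psi(-I)=-cI$ with $c=e^{-(m-\al)t_0/2}$. The differential of $\Psi$ at $-I$ acts separately on the diagonal and on each pair $(X_{ij},X_{ji})$, $i<j$. It sends the pair $(1,1)$ to
$$\Big(1-g,\ 1-\frac gc(1-g)\Big),\qquad g=\frac{m+\al}{m-\al}(1-c).$$
These two numbers differ, because $g\ne0$ and $1-g\ne c$.

At $-I$ and at $-cI$, the off-diagonal part of the velocity of the $(e_i\mp e_j)$-flow is a positive multiple of $\pm(e_i\otimes e_j+e_j\otimes e_i)$. For $t=(t_{ij})_{i<j}$, let $\Sigma_t$ be the result of running these flows for times $|t_{ij}|$, with the sign $\pm$ of $t_{ij}$. Let $\Psi_b$ be defined like $\Psi$ but with times $t_0+b_i$. Then
$$\Sigma_{t'}\Psi_b\Sigma_t(-I)=-cI+\Lambda(b,t,t')+O(|b|^2+|t|^2+|t'|^2).$$
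By the computation above, the off-diagonal part of $\Lambda$ is a linear bijective function of $(t,t')$. Its diagonal is $\frac{m-\al}2cb$ plus a linear function of the numbers $|t_{ij}|$ and $|t'_{ij}|$. So $\Lambda$ is a bi-Lipschitz map onto the space of matrices. Brouwer's theorem now shows that the left side, which lies in $\cA$, covers a neighbourhood of $-cI$.

Choose $\ep\in(0,1)$ with $-c(I+\ep(I-\pi))\in\cA$, and put
$$X(t)=-c\big(I+\ep(I-\pi)\big)+t\Delta_{1/2}(\one),\qquad0\le t<c/m .$$
On the range of $\pi$, on $\ker\pi\cap\one^\perp$ and on $\R\one$, this matrix acts as the respective scalars
$$mt-c,\qquad mt-c(1+\ep),\qquad-\ell(t)=\tfrac{m-\al}2t-c(1+\ep)<-\tfrac c2 .$$
Let $v(t)=\ell(t)^{1/(m-1)}\one$. Then $Xv=-v^m$ and $\Delta_b(v)=\ell\Delta_b(\one)$. The matrix $X+\Delta_b(v)$ acts on the first two spaces as positive scalars and on the third as $\ell\,(m-1-b(m+\al))$. So the pairs $(X(t),v(t))$ are admissible. After a change of time, Lemma \ref{flow} gives $X(t)\in\cA$. Take $X_\tau=X((c-\tau)/m)$.
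\end{proof}

\subsection{Proof of Proposition \ref{flex}}

Let $k,H,\ep_0$ be as in Proposition \ref{model}. Approximate $H$ on the unit sphere, in $C^2$, by an odd polynomial map, and multiply its homogeneous parts by even powers of $|y|$. For every odd $m\ge m_0(\al)$ this gives a homogeneous polynomial map $\Phi$ of degree $m$ such that $\Phi(y)/|y|^{m+\al}$ is $\ep_0/4$-close to $H$. Powers of linear forms span the homogeneous polynomials, so
$$\Phi(y)=\sum_{i=1}^Dc_i\langle\ell_i,y\rangle^m,\qquad c_i,\ell_i\in\R^k .$$
We modify the list of terms $(c_i,\ell_i)$ in four ways, none of which changes $\Phi$.
\begin{enumerate}
\item[(i)] Pass to $(t^{-m}c_i,t\ell_i)$ with $t$ small, so that $\sum|\ell_i|^2\le1/4$.
\item[(ii)] Append pairs of terms $(c,te_j)$, $(-2^{-m}c,2te_j)$. Each pair adds $t(1-2^{1-m})c\otimes e_j$ to $\sum c_i\otimes\ell_i$. So we can make this sum equal to $I$ while $\sum|\ell_i|^2\le1/2$.
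\item[(iii)] Append terms with $c_i=0$ until $\sum\ell_i\otimes\ell_i=I/2$.
\item[(iv)] Replace each term by the two terms $\pm(c_i/2,\ell_i)$.
\end{enumerate}
Let $D$ be the final length of the list, and put $\iota y=(\langle\ell_i,y\rangle)_i$ and $\Pi x=\sum x_ic_i$. Then $\iota:\R^k\to\R^D$ is an isometry, $\Pi\iota=I$, and
$$\Pi K(\iota y)=\Phi(y)/|y|^{m+\al}.$$
Since $\sum c_i=\sum\ell_i=0$, Lemma \ref{soft} applies to $\pi=\iota\Pi$.

Let $Y$ be an invertible $j\times j$ matrix and let $0<\omega<1$. For $y=(y',y_1,y_2)\in\R^k\times\ker\pi\times\R^j$ put
$$w=(\iota y'+\sqrt\tau\,y_1,\ \omega y_2),\qquad\Xi y=\tau^{-1/(\al+1)}w,\qquad\Upsilon=-\Xi^{-1}(X_\tau\oplus Y)^{-1}.$$
Write $K(w)=(K',K'')\in\R^D\times\R^j$. Then
$$\Upsilon K(\Xi y)=\Big(\Pi K',\ -\sqrt\tau\,X_\tau^{-1}(I-\pi)K',\ -\frac\tau\omega Y^{-1}K''\Big).$$
For $|y'|=1$ and $|(y_1,y_2)|\le1$ we have $K''=O(\omega^m)$ in $C^2$. So the kernel $\Upsilon K\circ\Xi$ is close to $H$, with constant $\ep_0/4+O(\sqrt\tau+\omega+\omega|Y^{-1}|)$, uniformly in $j$.

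We choose the parameters in the following order. First fix $\tau$ so small that its contribution to this constant is at most $\ep_0/8$. Next fix $X\in\cA_0$ so near $X_\tau$ that the linear field $\Upsilon((X-X_\tau)\oplus0)\Xi$ has $C^2$ norm at most $\ep_0/4$ on $B_k$. This field does not depend on $\omega$ or $Y$. By Lemma \ref{dilute}, for every $\ep$ there is a configuration satisfying \eqref{decouple} on $B_L$, $L=k|\Xi|$, with $|A_p-X\oplus Y_p|\le\ep$ and with $|Y_p^{\pm1}|$ bounded independently of $\ep$ and $L$. Fix $\omega$ small in terms of this bound, and finally fix $\ep$ small enough. Substitute $\Xi y$ for $y$ in \eqref{decouple} and apply $r^{-1}\Upsilon$, with $Y=Y_p$. The equation $K*\sigma(x)=x$ on $\supp\sigma$ takes the form \eqref{system}, with kernels $\ep_0/2$-close to $H$ and with an $\ep_0/2$-coupling.

Let $d_1$ be the dimension of this configuration, which is now fixed. Add a real variable $y_3$. We look for the solution of \eqref{flexeq} as the mean of the images of probability measures $\nu_p$ on $B_k$ under the maps
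$$(y,y_3)\mapsto(\phi_p(\Xi y),\,ry_3).$$
These images lie in a fixed ball $B_{L_1}$. If $\tilde K(x',x'')$ were $(K(x'),0)$ and $\tilde R$ were zero, we would get the system above together with $-y_3=0$. The inequality $|x''|\le|x'|$ holds for differences of points with different indices $p$. It also holds for $x=(\Xi y,y_3)$ when $|(y_1,y_2,y_3)|\le|y'|$. Hence the actual $\tilde K$ and $\tilde R$ change the kernels and the coupling by $O(\ep_1)$. For small $\ep_1$, Proposition \ref{model} gives the solution. \qed

\section{A self-similar reflectionless measure}\label{cone}

Let $\beta=2\al/3$. Fix a large odd $m$, and take $d_1,L_1,\ep_1$ from Proposition \ref{flex}. Let $q\equiv1\pmod{2d_1}$ be a prime. By Dirichlet's theorem we may let $q\to\infty$. It suffices to construct $\mu$ in $\R^q$, since $K(x,0)=(K(x),0)$.

Index the coordinates of $\R^q$ by the field $\mathbb F_q$, and let $S_i$ be the shift $S_ie_l=e_{l+i}$. Let $\Gamma\subset\mathbb F_q^*$ be the subgroup of index $d_1$. Its order is even, so $-1\in\Gamma$. Put $\omega=|\Gamma|^{-1/2}$, and let $f_1,\dots,f_{d_1}$ be the indicator vectors of the cosets of $\Gamma$, multiplied by $\omega$. The group $\Gamma$ permutes the coordinates by multiplication. The space $V$ of fixed vectors has the orthonormal basis $e_0,f_1,\dots,f_{d_1}$.

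For $h>0$ and a probability measure $\sigma$ on $V$ supported very near $e_0$, put
\begin{equation}\label{mu}
\mu=\sum_{j\in\Z}\mu_j,\qquad\mu_j=e^{jh\beta}\sum_{i\in\mathbb F_q}\sum_\pm(\pm e^{jh}S_i)_\#\sigma .
\end{equation}
This measure has the scaling required in Theorem \ref{refl}, with $\lambda=e^h$. By symmetry we only need $K*\mu=0$ on $\supp\sigma$. There
$$K*\mu(x)=K*\sigma(x)+\int\cF(h,x,y)\,d\sigma(y),\qquad\cF(h,x,y)={\sum_{j,i,\pm}}'\,e^{jh\beta}K(x\mp e^{jh}S_iy),$$
where the term $K(x-y)$ is omitted. The group $\Gamma$ permutes the shifts by conjugation, so $\cF(h,x,y)\in V$ for $x,y\in V$.

\begin{lemma}\label{skeleton}
For large $q$ there is $h_q\approx q^{-1/(\al-2)}$ with $\cF(h_q,e_0,e_0)=0$. At this point, for $\xi\in V\cap e_0^\perp$,
$$\partial_h\cF=ce_0,\qquad D_x\cF e_0=-a_0e_0,\qquad D_x\cF\xi=-a\xi,\qquad D_y\cF\xi=-b\xi,$$
where $c\approx h_q^{-\al}$, $a_0\approx h_q^{-\al-1}$, $a\approx h_q^{-1}$ and $b>0$. Within distance $h_q/100$ of this point, the derivatives of $\cF$ of order at most $2$ are $O(qh_q^{-\al-5})$.
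\end{lemma}

\begin{proof}
Write $u_j=e^{jh}$. Pairing $j$ with $-j$ on the positive $e_0$-axis, we find $\cF(h,e_0,e_0)=\varphi(h)e_0$, where
$$\varphi(h)=\sum_{j\in\Z}\Big(\frac{2(q-1)u_j^\beta}{(1+u_j^2)^{(m+\al)/2}}+\frac{u_j^\beta}{(1+u_j)^\al}\Big)-\sum_{j\ge1}g(jh),\qquad g(t)=\frac{e^{\beta t}-e^{(\al-\beta)t}}{(e^t-1)^\al}.$$
We have $|g(t)|+|tg'(t)|\le Ct^{1-\al}$. As $t\to0$, $g(t)\sim\frac\al3t^{1-\al}$ and $tg'(t)\sim(1-\al)g(t)$. Since $\al>2$, dominated convergence applies to the last sum. The first sum is $h^{-1}$ times a Riemann sum. Hence, with $c_1,c_2>0$ and as $h\to0$, uniformly in $q$,
\begin{align*}
\varphi(h)&=(q-1)(c_1+o(1))h^{-1}-(c_2+o(1))h^{1-\al},\\
h\varphi'(h)&=-(q-1)(c_1+o(1))h^{-1}+(\al-1)(c_2+o(1))h^{1-\al}.
\end{align*}
This gives $h_q$ and $c$.

The matrix $D_x\cF$ is diagonal, by symmetry under changes of sign of the coordinates. The $e_0$-axis contributes $-\al\sum'u_j^\beta|1\mp u_j|^{-\al-1}\approx-h^{-\al-1}$ to its entry $(0,0)$. The other axes contribute $O(q/h)=O(h^{1-\al})$. For $i\ne0$, only the $e_i$-axis contributes to the entry $(i,i)$. With $\psi(u,t)=u^m(u^2+t^2)^{-(m+\al)/2}$, this entry is
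$$-a=2\sum_ju_j^\beta\,\partial_u\psi(u_j,1)=-\frac2h\Big((\beta-1)\int_0^\infty u^{\beta-2}\psi(u,1)\,du+o(1)\Big),$$
and $\beta>1$.

For $\xi\in V\cap e_0^\perp$ we have $(S_i\xi)_i=0$ and $(S_i\xi)_0=\xi_{-i}=\xi_i$. The matrix $DK(e_0\mp u_je_i)$ involves only the coordinates $0$ and $i$. So the terms with $i=0$ contribute nothing to $D_y\cF\xi$. For $i\ne0$ the two signs together contribute $2u_j^{\beta+1}\partial_t\psi(u_j,1)\xi_ie_i$. Since $\partial_t\psi(u_j,1)<0$, this gives $b>0$.

Finally, in the stated neighbourhood $|x\mp u_jS_iy|\gtrsim h\max(1,u_j)$. Each term of $\cF$ and its first two derivatives are therefore $O(h^{-\al-2}(1+j^2)e^{-\al|j|h/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refl}]
Identify $V\cap e_0^\perp$ with $\R^{d_1}$ by means of the basis $(f_l)$. Then
$$K(x'+te_0)=\frac{\omega^{m-1}(x')^m+t^me_0}{(|x'|^2+t^2)^{(m+\al)/2}} .$$
Define $r$ by $r^{\al+1}=\omega^{m-1}/a$. Given a probability measure $\nu$ on $B_{L_1}\subset\R^{d_1}\times\R$ with barycentre $(\bar y',\bar y'')$, put
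$$\phi(y)=e_0+r\Big(y'-\frac b{a+b}\bar y'\Big)+r\omega(y''-\bar y'')e_0,\qquad\sigma=\phi_\#\nu,\qquad h=h_q-\frac{r\omega a_0}c\,\bar y'' .$$
The barycentre of $\sigma$ is $e_0+r\frac a{a+b}\bar y'$. By Lemma \ref{skeleton}, the linear part of $\cF$ contributes exactly $-ray'-r\omega a_0y''e_0$ to $K*\mu(\phi(y))$. Divide the two components by $ra$ and $r\omega a_0$. The equation $K*\mu=0$ on $\supp\sigma$ becomes \eqref{flexeq}, with
$$\tilde K(y)=\frac{\big((y')^m,\ (a/a_0)(y'')^m\big)}{(|y'|^2+\omega^2|y''|^2)^{(m+\al)/2}}$$
and with $\tilde R$ coming from the Taylor remainder of $\cF$.

As $q\to\infty$, both $\omega$ and $a/a_0$ tend to $0$, so $\tilde K$ becomes $\ep_1$-close to $K$. By Lemma \ref{skeleton}, $\tilde R$ is an $O(rq^{C(\al)})$-coupling, where the exponent does not depend on $m$. On the other hand $r=O(q^{-(m-1)/(2\al+2)})$. So if $m$ is large in terms of $\al$, then for large $q$ we stay in the neighbourhood given by Lemma \ref{skeleton}, and $\tilde R$ is an $\ep_1$-coupling. Proposition \ref{flex} gives a tame solution $\nu$. Then $\sigma$ is tame, and the measure \eqref{mu} has the required properties.
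\end{proof}

\begin{co}\label{ratio}
Let $d\ge q$. For every $\ep>0$ there is a tame probability measure $\sigma$ on $\R^d$ with $\int|K*\sigma|^2d\sigma\le\ep\,\cE(\sigma)$.
\end{co}

\begin{proof}
Let $\sigma=\mu_0+\dots+\mu_N$. Since $3\beta=2\al$, all the $\mu_j$ have the same Wolff energy, and so $\cE(\sigma)\ge N\cE(\mu_0)$. On $\supp\mu_j$, $0\le j\le N$,
$$|K*\sigma|=|K*(\mu-\sigma)|\le C\big(\lambda^{-j\al}+\lambda^{N(\beta-\al)}\big).$$
Hence $\int|K*\sigma|^2d\sigma\le C\sum_{j=0}^N\lambda^{j\beta}(\lambda^{-2j\al}+\lambda^{-N\beta})$, which is bounded independently of $N$. Both sides of the desired inequality are cubic in $\sigma$, so we may normalize the mass.
\end{proof}

\section{The capacities $\gamma_\al^n$ and non-linear potentials}\label{cap}

We now prove Theorem \ref{main} in $\R^d$, $d\ge q$. Write $\Theta(\nu)=\sup_{x,r}\nu(B(x,r))/r^\al$.

Let $\nu$ and $\sigma$ be tame probability measures. Partition $\R^d$ into congruent cubes $Q$ of side $\ell$, with centres $c_Q$. For $\nu(Q)>0$, let $\sigma_Q$ be the image of $\nu(Q)\sigma$ under $y\mapsto c_Q+\nu(Q)^{1/\al}y$. This rescaling preserves the $\al$-densities of $\sigma$ and the values of $K*\sigma$.

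\begin{lemma}\label{replace}
Suppose $\Theta(\sigma)\le1$. Let $\nu'$ be obtained from $\nu$ by replacing $\nu|_Q$ with $\sigma_Q$ for all $Q$ in some family $\mathcal Q$. As $\ell\to0$, uniformly in $\mathcal Q$, $Q$ and $x\in Q$,
$$K*\nu'(x)=K*\nu(x)+\chi_{\mathcal Q}(Q)\,K*\sigma_Q(x)+o(1),\qquad\Theta(\nu')\le\max(\Theta(\nu),1)+o(1).$$
\end{lemma}

\begin{proof}
We have $\nu(Q)^{1/\al}=O(\ell^{1+1/\al})$, so $\sigma_Q$ is supported in $\frac12Q$ for small $\ell$. Let $x\in Q$. If $Q'$ touches $Q$, then $K*(\nu|_{Q'})(x)=O(\ell)$, and $K*\sigma_{Q'}(x)=O(\ell)$ unless $Q'=Q$. The replacement in the remaining cubes changes the potential by at most
$$C\ell\int_{|x-y|\ge\ell}|x-y|^{-\al-1}d\nu(y)=O\big(\ell\log(1/\ell)\big).$$
A ball of radius $r<\ell/4$ meets the support of at most one $\sigma_Q$, so its $\nu'$-measure is at most $(1+O(\ell))r^\al$. For $r\ge\ell/4$ use $\nu'(B(x,r))\le\nu(B(x,r+\sqrt d\,\ell))$. This is $O(\sqrt\ell\,)r^\al$ if $r\le\sqrt\ell$, and at most $(1+o(1))\Theta(\nu)r^\al$ otherwise.
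\end{proof}

\begin{lemma}\label{infinite}
There is a compactly supported probability measure $\nu$ with $\Theta(\nu)\le2$, $\|K*\nu\|_{L^\infty(\R^d)}\le3$ and $\nu\{W^\nu=\infty\}\ge1/2$.
\end{lemma}

\begin{proof}
The inequality in Corollary \ref{ratio} is invariant under dilations. After a large dilation we may assume that $\Theta(\sigma)$, $|K*\sigma|$ and $W^\sigma$ are at most $1$. For each $j\ge0$ take such a measure with $\ep=2^{-j-5}$, and repeat it until the sum of the energies of its copies lies in $[1,2]$. We get a sequence $(\sigma_t)_{t\ge0}$ with
$$\sum_t\int|K*\sigma_t|^2d\sigma_t\le\frac18,\qquad\sum_t\cE(\sigma_t)=\infty .$$
Let $w_t$ be the part of $W^{\sigma_t}$ coming from radii in $[a_t,b_t]$, where $0<a_t<b_t<\infty$ are chosen so that $\int w_t\,d\sigma_t\ge\cE(\sigma_t)/2$.

Start with a tame probability measure $\nu_0$ such that $\Theta(\nu_0)\le1$ and $|K*\nu_0|\le1/4$. Given $\nu_t$, take a grid of small side $\ell_t$. Call a cube \emph{active} if $\nu_t(Q)>0$ and $|K*\nu_t|\le1$ on $Q$. Obtain $\nu_{t+1}$ by putting copies of $\sigma_t$ in the active cubes. Let
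$$r_t=a_t\min\{\nu_t(Q)^{1/\al}:\nu_t(Q)>0\}.$$
We choose $\ell_t$ so small that the errors in Lemma \ref{replace}, and the oscillation of $K*\nu_t$ on each cube, are at most $2^{-t-5}$. We also require $\sqrt d\,\ell_t\le2^{-t}r_s$ and $b_t\nu_t(Q)^{1/\al}<r_s$ for all $s<t$ and all $Q$. By induction, $\Theta(\nu_t)\le2$ and $|K*\nu_t|\le3$.

Let $Z_0,Y_0,Y_1,\dots$ be independent random points with laws $\nu_0,\sigma_0,\sigma_1,\dots$. If $Z_t$ lies in an active cube $Q$, put $Z_{t+1}=c_Q+\nu_t(Q)^{1/\al}Y_t$. Otherwise put $Z_{t+1}=Z_t$. Then $Z_t$ has law $\nu_t$ and converges to a limit $Z$, with $|Z-Z_{t+1}|\le r_t$. The law $\nu$ of $Z$ is the weak limit of the $\nu_t$, so it satisfies the first two bounds.

The vectors $K*\sigma_t(Y_t)$ are independent and have mean zero. By Kolmogorov's inequality, with probability at least $1/2$ all their partial sums have length at most $1/2$. On this event, induction on $t$ gives $|K*\nu_t(Z_t)|\le\frac14+\frac12+\frac1{16}$, so almost surely every $Z_t$ lies in an active cube $Q_t$. For $r\ge r_t$ we have $\nu(B(Z,3r))\ge\nu_{t+1}(B(Z_{t+1},r))$. The intervals $\nu_t(Q_t)^{1/\al}[a_t,b_t]$ are disjoint. Therefore, on this event,
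$$W^\nu(Z)\ge9^{-\al}\sum_tw_t(Y_t).$$
The terms are independent, lie in $[0,1]$, and their means have infinite sum. So the series diverges almost surely.
\end{proof}

We need two facts from non-homogeneous Calder\'on--Zygmund theory. Let $K_\ep=K\chi_{\{|x|>\ep\}}$, and let $\nu$ be a finite measure with $\Theta(\nu)<\infty$. If the functions $K_\ep*\nu$ are uniformly bounded, then the operators $f\mapsto K_\ep*(f\nu)$ are uniformly bounded on $L^2(\nu)$. This is the $T1$ theorem for antisymmetric kernels \cite{NTV2}. The $L^2$ bound implies in turn that
\begin{equation}\label{weak}
\nu\{|K_\ep*g|>s\}\le C\|g\|/s
\end{equation}
for all $\ep,s>0$ and all finite signed measures $g$ on $\R^d$; see \cite{NTV1} and \cite[Theorem 2.16]{T}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be as in Lemma \ref{infinite}. Choose a compact set $E\subset\{W^\nu=\infty\}$ with $\nu(E)>0$.

Let $\sigma$ be a probability measure on $E$. By the Besicovitch differentiation theorem, $\nu(B(x,r))/\sigma(B(x,r))$ stays bounded as $r\to0$ for $\sigma$-almost every $x$. Hence $W^\sigma=\infty$ $\sigma$-almost everywhere, and \eqref{wolff} gives $\Wcap(E)=0$.

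Since $\Theta(\nu)\le2$ and $\al<d$, the value $K_\ep*\nu(x)$ differs by a bounded amount from the mean of $K*\nu$ over $B(x,\ep/2)$. So the functions $K_\ep*\nu$ are uniformly bounded, and \eqref{weak} holds. Let
$$\mathcal C=\Big\{f\in L^\infty(\nu):\ 0\le f\le\chi_E,\ \int f\,d\nu\ge\nu(E)/2\Big\}.$$
This set is convex and weak-$*$ compact. For $g$ in the unit ball of $L^1(\R^d,\R^d)$,
$$\int\langle K_\ep*(f\nu),g\rangle\,dx=-\int f\sum_iK_\ep^i*g_i\,d\nu .$$
By \eqref{weak}, the last sum is at most $C/\nu(E)$ in modulus on a subset of $E$ of measure at least $\nu(E)/2$. Taking for $f$ the indicator of this subset makes the integral at most $C$. By the minimax theorem there is $f_\ep\in\mathcal C$ with $\|K_\ep*(f_\ep\nu)\|_\infty\le C$. A weak-$*$ limit point $f\in\mathcal C$, as $\ep\to0$, satisfies $\|K*(f\nu)\|_\infty\le C$. Thus $\gamma^n_{\al,+}(E)>0$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{model}}

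We split points into clusters, one generation at a time. Several types of cluster are available. The type is chosen at each point so that the linear field felt by its children is again close to a multiple of $-I$.

\subsection{The kernel}

Fix $k>48(\al+1)+2$. For $U\in SO(k)$ put $u_j=Ue_j$ and $\pi_j=u_j\otimes u_j$, with indices modulo $k$. Given a $k\times k$ matrix $S$, define for directions near $u_j$
\begin{equation}\label{kappa}
\kappa(y)=\langle y,u_j\rangle^{-\al-1}\Big(\tfrac12\pi_j+\big(\tfrac\al2+\tfrac34+S\big)\pi_{j+1}\Big)y,
\end{equation}
and extend $\kappa$ as an odd function. Then
$$\kappa(u_j)=\tfrac12u_j,\qquad D\kappa(u_j)=-\tfrac\al2\pi_j+\big(\tfrac\al2+\tfrac34+S\big)\pi_{j+1}.$$
Write $y\sim y^*$ for adjacent vertices of the cube $U\{\pm\frac12\}^k$. At every vertex $y$,
\begin{equation}\label{cube}
\sum_{y^*\sim y}\kappa(y-y^*)=y,\qquad\sum_{y^*\sim y}D\kappa(y-y^*)=\tfrac34I+S .
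\end{equation}

Take $S=0$ for the moment, and consider the operator
$$(\cT\zeta)_y=-\zeta_y+\sum_{y^*\sim y}D\kappa(y-y^*)(\zeta_y-\zeta_{y^*}).$$
The functions $\zeta_y=u_l\prod_{j\in F}\langle y,u_j\rangle$, $F\subset\{1,\dots,k\}$, form a basis of eigenvectors. The eigenvalues are
$$-1-\al\chi_F(l)+(\al+\tfrac32)\chi_F(l-1)\in\{-1,\,-1-\al,\ \al+\tfrac12,\ \tfrac12\}.$$
So $\cT$ is invertible, and $\cT^{-1}$ preserves both the linear functions of $y$ and the functions with sum zero. Given a matrix $B$, define the matrix $Z$ by $\cT(Zy)=-By$, and put
$$\cL_U(B)=B+\sum_jD^2\kappa(u_j)[Zu_j,\,\cdot\,].$$
The linear map $\cL_U$ depends continuously on $U$. Fix a neighbourhood $\mathcal U$ of $I$ in $SO(k)$ on which $\|\cL_U-\cL_I\|\le1/32$. Fix also a finite $\frac1{32}$-net $\mathcal N$ of $\{-\cL_I(B):|B|\le1\}$.

Let $M$ be a large integer, and put
$$N=2^kM,\qquad\rho=(4/N)^{1/(\al+1)},\qquad\delta=\rho^{1/16},\qquad\eta=\delta^8=\sqrt\rho .$$
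From now on the implicit constants do not depend on $M$. For each $\theta\in\mathcal N$ choose $M$ rotations in $\mathcal U$, and let $\cY_\theta$ be the union of the corresponding cubes. We claim that this can be done so that:
\begin{enumerate}
\item[(i)] each $\cY_\theta$ consists of $N$ points at mutual distances at least $\delta$;
\item[(ii)] each edge direction of each cube makes an angle at least $\delta$ with every line through two points of any one $\cY_\theta$, except for the edges of that cube parallel to it.
\end{enumerate}
Indeed, choose the rotations independently according to the normalized Haar measure on $\mathcal U$. The conditions which involve a single cube always hold. There are $O(M^3)$ other conditions. Fix all the rotations but a suitable one. Then such a condition fails only if a random point of a sphere, with bounded density, falls within $O(\delta)$ of a given line. This has probability $O(\delta^{k-2})$, and $M^3\delta^{k-2}\to0$ by the choice of $k$.

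For each cube of $\cY_\theta$, define $\kappa$ by \eqref{kappa} with $S=\delta^4\theta$, within angle $\delta/4$ of the edge directions. Cut it off smoothly, so that it vanishes beyond angle $\delta/3$ of all edge directions. Put $H=N\kappa$. On the ball of radius $10\delta^3$ about a difference $y-y^*$ of two points of $\cY_\theta$, the kernel $\kappa$ is given by \eqref{kappa} if $y\sim y^*$, and vanishes otherwise.

We extend $\kappa$ to $\R^k\times V'$ as $(\kappa(y'),0)$, and let $\cT$ act on each cube of $\cY_\theta$ separately. Choose $\ep_0\le\rho^2$ so small that $\|H_p-N\kappa\|_{C^2}\le\rho^2$ on all the balls just described. Up to dilation, $H_p$ will be evaluated only on these balls.

\subsection{Trees}

A \emph{tree of depth $T$} has the roots $p\in P$ at depth $0$, with positions $|x_p|\le\delta^3$. Each node $v$ of depth $t<T$ has a type $\theta\in\mathcal N$ and children $vy$, $y\in\cY_\theta$, with positions
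$$x_{vy}=x_v+\rho^t(y+\xi_{v,y}),\qquad\sum_y\xi_{v,y}=0,\qquad|\xi_{v,y}|\le2\delta^3 .$$
Thus $x_v$ is the barycentre of the leaves below $v$, and these lie within $\sqrt k\rho^t$ of $x_v$. Let $\nu_p$ be uniformly distributed on the leaves below $p$.

For a node $v$ below $p$, let $F_v$ be the left side of \eqref{system} with the leaves below $v$ omitted from $H_p*\nu_p$. The tree is \emph{balanced} if $F_w(x_w)=0$ for all leaves $w$. Let $\bar F_v$ be the mean of $F_w(x_w)$ over the leaves $w$ below $v$. As $H_p$ is odd, it is also the mean of $F_v(x_w)$. Put
$$G_{v,y}=(4/\rho)^t(\bar F_{vy}-\bar F_v).$$
Then $\sum_yG_{v,y}=0$, and the tree is balanced exactly when all $\bar F_p$ and all $G_{v,y}$ vanish. Since $N\rho^{\al+1}=4$,
\begin{equation}\label{G}
G_{v,y}=\Big(\frac4\rho\Big)^t\Big(\mean_wF_v(x_w)-\bar F_v\Big)+\frac1N\sum_{y^*\ne y}\mean_{w,w^*}H_p\Big(\frac{x_w-x_{w^*}}{\rho^t}\Big),
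\end{equation}
where $w$ and $w^*$ run over the leaves below $vy$ and $vy^*$.

Let $A_v=DF_v(x_v)$. The leaves whose last common ancestor with $v$ has depth $s<t$ contribute $O(4^{-s})$ to $DF_v$ and $O(4^{-s}\rho^{-s})$ to $D^2F_v$. Hence
\begin{equation}\label{linear}
|DF_v(x_v+u)-A_v|\le C\rho\,4^{-t}\qquad\text{for }|u|\le\sqrt k\rho^t .
\end{equation}
With respect to $\R^k\times V'$, the blocks $A_{12}$, $A_{21}$ and $A_{22}+I$ of $A_v$ are $O(\rho^2)$. Put
$$B_v=I+4^t\big(A_{11}-A_{12}A_{22}^{-1}A_{21}\big).$$
If $|B_v|\le\delta^4$, the formula for the inverse of a block matrix gives
\begin{equation}\label{inverse}
\Omega_v:=-4^{-t}A_v^{-1}=(I+B_v)\oplus4^{-t}I+O(\delta^8).
\end{equation}

\subsection{The induction}

We construct balanced trees of every depth, each extending the previous one and keeping its types, with the following properties.
\begin{enumerate}
\item[(a)] When a node $v$ is created, $|B_v|\le\delta^4/2$. When it receives children, $|\xi_{v,y}|\le\delta^3$.
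\item[(b)] The passage from depth $T$ to depth $T+1$ changes $x_p$ by at most $\eta^{T+1}$. For $v$ of depth $t$, it changes $\xi_{v,y}$ by at most $\eta^{T-t}$ if $t<T$, and $B_v$ by $O(\eta^{T-t+1})$ if $t\le T$.
\end{enumerate}
For large $M$ these properties keep $|x_p|\le\delta^3$, $|\xi_{v,y}|\le2\delta^3$ and $|B_v|\le\delta^4$ at all stages.

At depth $0$, Brouwer's theorem gives points with $x_p=R_p[\nu](x_p)$ and $|x_p|\le\ep_0$. Here $B_p=O(\ep_0)$.

Suppose that the tree of depth $T$ has been constructed. Give each leaf $v$ a type $\theta$ with $|\delta^4\theta+\cL_I(B_v)|\le\delta^4/32$. Our unknowns are increments $\zeta_p$ of $x_p$, increments $\zeta_v$ of $\xi_v$ for $t<T$, and the new displacements $\zeta_v=\xi_v$ for $t=T$. They range over the compact convex set defined by $\sum_y\zeta_{v,y}=0$ and
$$|\zeta_p|\le\eta^{T+1},\qquad|\zeta_{v,y}|\le\eta^{T-t}\quad(t<T),\qquad|\zeta_{v,y}|\le\delta^3\quad(t=T).$$
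A tilde marks the quantities of the new tree.

Regard each old leaf as $N$ coincident points. Since $\rho=\eta^2$, the leaves below a node $v$ of depth $t\le T$ move by $O(\rho^t\eta^{T-t})$ relative to $x_v$. Apply this to the ancestors of $v$. For $|u|\le\sqrt k\rho^t$ we get
\begin{equation}\label{change}
|D\tilde F_v(\tilde x_v+u)-DF_v(x_v+u)|\le C\sum_{s<t}4^{-s}\eta^{T-s}+C\ep_0\eta^T\le C4^{-t}\eta^{T-t+1}.
\end{equation}
This gives the assertion about $B_v$ in (b). At the roots,
\begin{equation}\label{e1}
\tilde{\bar F}_p=-\zeta_p+O(\ep_0\eta^T).
\end{equation}

Let $t<T$, and subtract the old identity $G_{v,y}=0$ from \eqref{G} for the new tree. Relative to $x_v$, the mean displacement of the leaves below $vy$ is $\rho^t\zeta_{v,y}$, and that of the leaves below $v$ is $0$. So by \eqref{linear} and \eqref{change}, the first term of \eqref{G} changes by $4^tA_v\zeta_{v,y}+O(\eta^{T-t+1})$. In the second term, the argument of $H_p$ is $y-y^*+O(\delta^3)$, and it changes by $\zeta_{v,y}-\zeta_{v,y^*}+O(\eta^{T-t+1})$. Hence
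$$\tilde G_{v,y}=4^tA_v\zeta_{v,y}+\sum_{y^*\sim y}D\kappa(y-y^*)(\zeta_{v,y}-\zeta_{v,y^*})+O(\delta^3\eta^{T-t}).$$
Multiplying by $\Omega_v$ and using \eqref{inverse}, we get
\begin{equation}\label{e2}
\Omega_v\tilde G_{v,y}=(\cT\zeta_v)_y+O(\delta^3\eta^{T-t}).
\end{equation}

For $t=T$, \eqref{G}, \eqref{linear} and \eqref{change} give
$$\tilde G_{v,y}=4^TA_v(y+\zeta_{v,y})+\sum_{y^*\sim y}\kappa(y-y^*+\zeta_{v,y}-\zeta_{v,y^*})+O(\eta).$$
By \eqref{cube} and \eqref{inverse},
\begin{equation}\label{e3}
\Omega_v\tilde G_{v,y}=(\cT\zeta_v)_y+B_vy+O(\delta^6).
\end{equation}

By \eqref{e1}--\eqref{e3}, for large $M$ the continuous map
$$\zeta_p\mapsto\zeta_p+\tilde{\bar F}_p,\qquad\zeta_v\mapsto\zeta_v-\cT^{-1}\Omega_v\tilde G_v$$
sends our convex set into itself. A fixed point gives a balanced tree of depth $T+1$.

It remains to check (a) at a new leaf $vy$. Let $U$ be the rotation of the cube containing $y$. By \eqref{e3}, $\zeta_{v,y}=Zy+O(\delta^6)$ on this cube, where $Z$ corresponds to $B=B_v$. By \eqref{linear} and \eqref{change},
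$$\tilde A_{vy}=A_v+4^{-T}\Big(\sum_{y^*\sim y}D\kappa(y-y^*+\zeta_{v,y}-\zeta_{v,y^*})+O(\eta)\Big).$$
Since $D\kappa$ is even, the sum is $\sum_jD\kappa(u_j+Zu_j)+O(\delta^6)$ at every vertex of the cube. With \eqref{cube} this yields
$$\tilde B_{vy}=4\big(\delta^4\theta+\cL_U(B_v)\big)+O(\delta^6).$$
By the choice of $\theta$ and of $\mathcal U$, $|\tilde B_{vy}|\le\delta^4/4+O(\delta^6)\le\delta^4/2$. This completes the induction. None of the constants depends on $T$, $P$ or $V'$, so we can now fix $M$, and then $\ep_0$, in terms of $\al$ alone.

\subsection{The limit}

By (b), the measures of the trees converge to probability measures $\nu_p$, and after stage $T$ no mass moves further than $O(\eta^T)$. A node of depth $t$ carries mass $N^{-t}\le\rho^{t(\al+1)}$. By (i), the masses of distinct nodes of depth $t$ below the same root are at distance at least $\delta\rho^{t-1}/2$. So each $\nu_p$ is tame.

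Let $x\in\supp\nu_p$, and let $w$ be the node of depth $T$ above $x$. Compare the left side of \eqref{system} at $x$ with the quantity $F_w(x_w)=0$ of the tree of depth $T$. The mass which separates from $x$ at depth $t<T$ changes its contribution by $O((\rho/4)^t\eta^{T-t})$. The mass which separates at depth $t\ge T$ contributes $O((\rho/4)^t)$. The linear term and the coupling change by $O(\eta^T)$. Letting $T\to\infty$ gives \eqref{system}. \qed

\begin{thebibliography}{NTV2}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem[CP]{CP} V. Chousionis and L. Prat, \emph{Some Calder\'on--Zygmund kernels and their relations to Wolff capacities and rectifiability}, arXiv:1401.6863.

\bibitem[D\O]{DO} A. M. Davie and B. \O ksendal, \emph{Analytic capacity and differentiability properties of finely harmonic functions}, Acta Math. 149 (1982).

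\bibitem[ENV]{ENV} V. Eiderman, F. Nazarov and A. Volberg, \emph{Vector-valued Riesz potentials: Cartan-type estimates and related capacities}, Proc. London Math. Soc. 101 (2010).

\bibitem[JN1]{JN1} B. Jaye and F. Nazarov, \emph{Three revolutions in the kernel are worse than one}, arXiv:1307.3678.

\bibitem[JN2]{JN2} B. Jaye and F. Nazarov, \emph{Reflectionless measures for Calder\'on--Zygmund operators II: Wolff potentials and rectifiability}, arXiv:1507.08329.

\bibitem[JN3]{JN3} B. Jaye and F. Nazarov, \emph{On the boundedness of non-integer dimension Calder\'on--Zygmund operators with antisymmetric kernels}, arXiv:1604.02014.

\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera and X. Tolsa, \emph{The Riesz transform of codimension smaller than one and the Wolff energy}, Mem. Amer. Math. Soc. 266 (2020), no. 1293.

\bibitem[MPV]{MPV} J. Mateu, L. Prat and J. Verdera, \emph{The capacity associated to signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. 578 (2005).

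\bibitem[NTV1]{NTV1} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1998), no. 9.

\bibitem[NTV2]{NTV2} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem[P]{P} L. Prat, \emph{On the semiadditivity of the capacities associated with signed vector valued Riesz kernels}, arXiv:1007.2122.

\bibitem[PT]{PT} L. Prat and X. Tolsa, \emph{Non-existence of reflectionless measures for the $s$-Riesz transform when $0<s<1$}, arXiv:1502.01483.

\bibitem[T]{T} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
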